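\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\title{Phase separation for the long range one-dimensional Ising model
at all temperatures below the critical one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Ising chain with interaction $J(n)=n^{-2+\alpha}$, $n\ge2$, on $N$
sites, with plus boundary conditions and total magnetization fixed at $mN$. Let
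$m_\beta$ be the spontaneous magnetization. For every $\alpha\in[0,1)$,
$J(1)>0$, $\beta>\beta_c$ and $|m|<m_\beta$, we prove that the minus phase fills
one interval, of length $\frac12(1-m/m_\beta)N$ up to a polynomially smaller
error, and that the plus phase fills the rest. For $\alpha>0$ this interval sits
at the centre of the volume. For $\alpha=0$ its position has an explicit limiting
density. In both cases we find the logarithmic asymptotics of the probability of
the constraint. Phase separation was previously known for
$0<\alpha<\log_23-1$, large $J(1)$ and low temperature, with the magnetization
confined to a window.
\end{abstract}

\section{Introduction and main results}

This paper concerns the ferromagnetic Ising chain in which two spins at distance
$n$ interact with strength $n^{-2+\alpha}$, where $0\le\alpha<1$.

The chain is spontaneously magnetized at low temperature. This is due to Dyson
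\cite{Dy} for $\alpha>0$ and to Fr\"ohlich \& Spencer \cite{FS} for $\alpha=0$.
In the second case the magnetization jumps at the critical point, as predicted by
Thouless \cite{Th} and proved by Aizenman, Chayes, Chayes \& Newman \cite{ACCN}.
Imbrie \& Newman \cite{IN} found an ordered phase with slowly decaying
correlations. Cassandro, Ferrari, Merola \& Presutti \cite{CFMP} encoded
configurations by triangles, and on this basis Cassandro, Merola, Picco \&
Rozikov \cite{CMPR} built a cluster expansion and studied the interface created
by opposite boundary conditions.

Phase separation is the response of a system to a magnetization imposed strictly
between those of its pure phases. For the planar nearest neighbour model it was
established at low temperature by Minlos \& Sinai \cite{MS} and Dobrushin,
Koteck\'y \& Shlosman \cite{DKS}. Ioffe \& Schonmann \cite{IS} reached the
critical temperature in the canonical ensemble; see \cite{BIV} for a survey.

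For the long range chain, Cassandro, Merola \& Picco \cite{CMP} proved that a
single large triangle forms. They assume that $0<\alpha<\log_23-1$, that $J(1)$
and $\beta$ are large, and that the empirical magnetization lies in a window of
width of order $N^{-a}$. They leave aside the case $\alpha=0$ and the position of the
droplet. The restriction on $\alpha$ is inherent in the triangle estimates
\cite{LP}. Peierls bounds and a cluster expansion are now available for all
$\alpha\in[0,1)$ without a large $J(1)$ \cite{ABCW,BC}, still at low temperature.
To our knowledge, \cite{CMP} has remained the best result on phase separation.

Let $\La=\{1,\dots,N\}$. We extend every $\s\in\{-1,1\}^\La$ by $+1$ outside
$\La$, and set
\begin{equation}\label{H}
H(\s)=\sum_{\{x,y\}\subset\Z}J(x-y)\,\frac{1-\s_x\s_y}2,\qquad
J(n)=|n|^{-2+\alpha}\ \ (|n|\ge2),
\end{equation}
where $J(1)=J(-1)>0$ is arbitrary. Let $\mu^+_\La$ be the probability measure
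proportional to $e^{-\beta H}$, and let $\mu^\pm$ be the two pure phases. Put
$m_\beta=\mu^+[\s_0]$ and $\beta_c=\inf\{\beta:m_\beta>0\}$.

Take any $\beta>\beta_c$ and $|m|<m_\beta$, put $\rho=\frac12(1-m/m_\beta)$, and
condition $\mu_\La^+$ on the exact value $mN$ of the total magnetization.
Informally, we prove the following.

\smallskip\noindent{\bf 1} One interval of length about $\rho N$ is in the minus
phase, and its complement is in the plus phase.

\smallskip\noindent{\bf 2} If $\alpha>0$, this interval is centred in $\La$. The
constraint has probability $e^{-(\mathcal I(\rho)+o(1))N^\alpha}$, with the
explicit rate $\mathcal I$ of \eqref{rate}.

\smallskip\noindent{\bf 3} If $\alpha=0$, the position of the interval remains
random, with the limiting density \eqref{w}. The constraint has probability
$N^{1-2\beta m_\beta^2+o(1)}$.

\smallskip
The boundary repels the droplet because the frozen spins have magnetization
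$1>m_\beta$. The dichotomy between $\alpha>0$ and $\alpha=0$ parallels the one
found in \cite{CMPR} for a single interface at low temperature.

We do not treat $\beta=\beta_c$. For $\alpha=0$ the question makes sense there,
but our proof needs $\beta m_\beta^2>1$, whereas $\beta_cm_{\beta_c}^2=1$
according to the recent preprint of Bhattacharya \cite{Bh}. Nor do we determine
the fluctuations around the centre when $\alpha>0$.

The proofs use correlation inequalities in place of contours and expansions.
Several ingredients have earlier sources. The use of the Lee--Yang theorem to
handle weak boundary fields goes back to Lebowitz and to \cite{MMP}; see also
\cite{Bo}. For $\alpha=0$, the balance between the energy $\beta m_\beta^2\log N$
and the entropy $\log N$ of a domain wall underlies \cite{Th,AN,ACCN,IN}.
Lemma~\ref{rigid} is obtained along a subsequence of volumes in \cite{Bh}, also
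with the help of the Lee--Yang theorem. That paper contains the exclusion of
interfaces which ends our proof of the lemma, and the moment identity used in
Lemma~\ref{many}. We prove everything we need from it.

Section 2 states the main theorem and two propositions. Section 3 contains the
lemmata, whose goal is a law of large numbers, with a polynomial rate, under free
boundary conditions. The propositions are proved in Sections 4 and 5, and the law
of the position for $\alpha=0$ in Section 6. The appendix lists the classical
results (A1)--(A7) that we use.

\section{Definitions and main result}

Throughout, $\beta>\beta_c$. We write $\theta=m_\beta\in(0,1)$ and
$\kappa=\beta\theta^2$, and we fix $\bar m\in(0,\theta)$. By (A6),
\begin{equation}\label{kappa}
\kappa>1\quad\text{if }\alpha=0 .
\end{equation}
The positive constants $c,C$ may change from line to line. They depend only on
$\alpha,\beta,J(1),\bar m$ and on any parameter shown as a subscript. Intervals
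of sites are intervals of $\Z$. We write $M_I=\sum_{x\in I}\s_x$ and
$m_I=M_I/|I|$. The walk $(S_u)_{u\in\Z}$ is defined by $S_0=0$ and
$S_u-S_{u-1}=\s_u$. For a local function $f$, we denote by $f_I$ the average of
its translates by $x\in I$.

\begin{definition}
An integer $k$ is \emph{admissible} if $k\equiv N \pmod 2$ and $|k|\le\bar mN$.
For such $k$ let
\[
\mu_{N,k}=\mu_\La^+[\,\cdot\mid M_\La=k],\qquad
\rho=\frac12\Big(1-\frac k{\theta N}\Big),\qquad
A_\rho=\{x\in\La:|x-N/2|\le\rho N/2\}.
\]
Note that $\rho_0\le\rho\le1-\rho_0$, where $\rho_0=\frac12(1-\bar m/\theta)$.
\end{definition}

\begin{definition}
The \emph{droplet} $\De=\De(\s)$ is the interval $I\subset\La$ that minimizes
$M_I$, ties being broken by a fixed rule. For $A\subset\La$, the profile $\psi^A$
equals $-\theta$ on $A$, $\theta$ on $\La\setminus A$, and $1$ outside $\La$. For
$\xi:\Z\to\mathbb R$ we put $\xi(I)=\sum_{x\in I}\xi_x$ and
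$\|\xi\|=\sup_I|\xi(I)|$, the supremum being over finite intervals.
\end{definition}

\begin{remark}\label{stable}
If $A,I\subset\La$ are intervals, then
$\psi^A(I)=\theta|I\triangle A|-\theta|A|$. Hence $\|\s-\psi^A\|\le u$ implies
$|\De\triangle A|\le2u/\theta$ and $\|\s-\psi^\De\|\le5u$.
\end{remark}

\begin{theorem}\label{main}
Let $0\le\alpha<1$, $J(1)>0$ and $\beta>\beta_c$. There is $\nu>0$ such that the
following holds as $N\to\infty$, uniformly in admissible $k$.
\begin{enumerate}
\item[(i)] With $\mu_{N,k}$-probability at least $1-N^{-\nu}$,
\[
\|\s-\psi^\De\|\le N^{1-\nu}\qquad\text{and}\qquad
\big||\De|-\rho N\big|\le N^{1-\nu}.
\]
\item[(ii)] Let $f$ be local and $\eps>0$. With $\mu_{N,k}$-probability tending
to $1$, every interval $I$ with $|I|\ge\eps N$ satisfies $|f_I-\mu^-[f]|\le\eps$
if $I\subset\De$, and $|f_I-\mu^+[f]|\le\eps$ if $I\subset\La\setminus\De$.
\item[(iii)] If $\alpha>0$, then
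$\mu_{N,k}\big[|\De\triangle A_\rho|\le N^{1-\nu}\big]\ge1-e^{-N^{\alpha/2}}$.
\item[(iv)] Let $\alpha=0$ and $k/N\to m$, and put $\rho=\frac12(1-m/\theta)$.
Then the law of $N^{-1}\min\De$ under $\mu_{N,k}$ converges to the probability
measure on $(0,1-\rho)$ with density proportional to
\begin{equation}\label{w}
w(a)=\left(\frac{a\,(1-\rho-a)}{(a+\rho)(1-a)}\right)^{\beta\theta(1-\theta)} .
\end{equation}
\end{enumerate}
\end{theorem}

Averaging over $k$ gives the corresponding statements for a window of
magnetizations, as in \cite{CMP}. The interval $\De$ takes the place of the large
triangle of that paper. Our exponent $\nu$ is not explicit.

Parts (i)--(iii) follow from two propositions, which also give the probability of
the constraint.

\begin{proposition}\label{pos}
Let $0<\alpha<1$ and
\begin{equation}\label{rate}
\mathcal I(\rho)=\frac{2\beta\theta}{\alpha(1-\alpha)}\left\{\theta\rho^\alpha
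+(1-\theta)\Big[\Big(\frac{1+\rho}2\Big)^\alpha-\Big(\frac{1-\rho}2\Big)^\alpha\Big]\right\}.
\end{equation}
There is $\nu>0$ such that, for large $N$ and all admissible $k$,
\[
\big|\log\mu^+_\La[M_\La=k]+\mathcal I(\rho)N^\alpha\big|\le N^{\alpha-\nu},\qquad
\mu_{N,k}\big[\|\s-\psi^{A_\rho}\|>N^{1-\nu}\big]\le e^{-N^{\alpha/2}} .
\]
\end{proposition}

\begin{proposition}\label{zero}
Let $\alpha=0$. There is $\nu>0$ such that, for large $N$ and uniformly in
admissible $k$,
\[
\mu_\La^+[M_\La=k]=N^{1-2\kappa+o(1)},\qquad
\mu_{N,k}\big[\|\s-\psi^\De\|>N^{1-\nu}\big]\le N^{-\nu}.
\]
Moreover $\mu_{N,k}[\dist(\De,\La^c)\le N^{1-\nu'}]\to0$ for every
$\nu'\in(0,1)$.
\end{proposition}

Indeed, (i) and (iii) follow, with a smaller $\nu$, from Remark~\ref{stable} and
the identity $M_\La-\psi^\De(\La)=2\theta(|\De|-\rho N)$. Part (ii) follows from
(i) and Lemma~\ref{upper}(b) below, because the exceptional probability
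$e^{-c_{f,\eps}N}$ in that lemma is much smaller than $\mu_\La^+[M_\La=k]$.

\section{Preparatory lemmata}

For a finite interval $B$ and a field $g=(g_x)_{x\in B}$, let
\[
\mu_B^g(\s)\propto\exp\Big(\frac\beta2\sum_{\{x,y\}\subset B}J(x-y)\s_x\s_y
+\sum_{x\in B}g_x\s_x\Big),\qquad
b_x=b_x^B=\frac\beta2\sum_{y\notin B}J(x-y).
\]
Thus $\mu_B^b=\mu_B^+$, and $\mu_B^0$ is the free measure. If $|g|\le b^B$ and
$I\subset B$ is an interval, then given the spins outside $I$, the law in $I$ is
$\mu_I^{g'}$ with $|g'|\le b^I$. For $|B|=L$ we set
\[
\theta_L=\mu_B^+[m_B],\qquad q_L=\mu_B^0[m_B^2].
\]
By FKG, $\theta_L\ge\theta$ and $\theta_L\to\theta$. We call an event
\emph{negligible} if its probability is $O(N^{-D})$ for every $D$.

We shall often sum by parts. Let $W(n)=J(n)-2J(n+1)+J(n+2)$. Then
$|W(n)|\le Cn^{\alpha-4}$, $W(n)\ge0$ for $n\ge2$, and
$\sum_{j\ge1}jW(i+j-1)=J(i)$. Let $(u_i)$ and $(v_j)$ be bounded sequences, one
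of them finitely supported, with partial sums $P_i$ and $Q_j$. For every integer
$d\ge0$,
\begin{equation}\label{abel}
\sum_{i,j\ge1}J(i+j-1+d)\,u_iv_j=\sum_{i,j\ge1}W(i+j-1+d)\,P_iQ_j .
\end{equation}

\subsection{Exponential bounds}

\begin{lemma}\label{expo}
Let $\mu=\mu_B^g$ with $g\ge0$.

(a) If $0\le K_{xy}\le\beta J(x-y)$ and $0\le K_x\le2g_x$, then
\[
\mu\Big[\exp\Big(-\sum_{\{x,y\}\subset B}K_{xy}\s_x\s_y-\sum_{x\in B}K_x\s_x\Big)\Big]\le1 .
\]

(b) If $I_1,\dots,I_n\subset B$ are disjoint intervals of length $\ell$, and
$0<\delta\le1$, then
$\mu\big[\sum_im_{I_i}^2\le n(q_\ell-\delta)\big]\le e^{-cn\delta^2}$.
\end{lemma}

\begin{proof}
(a) The expectation is a ratio of partition functions. The couplings and fields
in the numerator are bounded in absolute value by those in the denominator. The
partition function is a power series in these parameters with nonnegative
coefficients, so the ratio is at most $1$.

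(b) Let $0\le\lambda\le\lambda_0=\min\{1,\beta/4,\beta J(1)/4\}$. Tilting $\mu$
by $\exp(-\lambda\sum_im_{I_i}^2)$ lowers each coupling inside an $I_i$ by
$2\lambda/\ell^2$, and leaves a ferromagnet. Minus the $\lambda$-derivative of
$\log\mu[e^{-\lambda\sum m_{I_i}^2}]$ is the tilted mean of $\sum m_{I_i}^2$. By
GKS this mean decreases when we remove the field and all couplings that are not
inside an $I_i$. Integrating in $\lambda$,
\[
\mu\big[e^{-\lambda\sum m_{I_i}^2}\big]\le
\mu^0_{I_1}\big[e^{-\lambda m_{I_1}^2}\big]^n\le e^{-n\lambda q_\ell+n\lambda^2/2}.
\]
Apply Markov's inequality with $\lambda=\lambda_0\delta$.
\end{proof}

\begin{lemma}\label{upper}
(a) Let $|g|\le b$, let $I\subset B$ be an interval, and let $n\ge1$ and
$\delta>0$. Then
\[
\mu_B^g\big[\,|m_I|>\theta_n+\delta+n/|I|\ \big|\ \s_{B\setminus I}\big]
\le2e^{-\delta^2|I|/(2n)} .
\]
In particular $\mu_B^g[|m_I|>\theta+\eps]\le C_\eps e^{-c_\eps|I|}$.

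(b) For every local $f$, every $\eps>0$, every interval $I\subset\La$ and either
sign,
\[
\mu_\La^+\big[\,|f_I-\mu^\pm[f]|>\eps+C_f|m_I\mp\theta|\,\big]
\le C_{f,\eps}\,e^{-c_{f,\eps}|I|}.
\]
\end{lemma}

\begin{proof}
(a) Cut $I$ into blocks of length $n$ and a shorter remainder. By FKG, the
conditional mean of the spin sum of a block, given all other spins, lies in
$[-n\theta_n,n\theta_n]$. Apply the Azuma--Hoeffding inequality.

(b) The functions $f^\pm=\pm f+\|f\|_\infty\sum_{y\in\operatorname{supp}f}\s_y$
are increasing. Repeat the argument of (a), with $n$ large, for the sum of the
translates of $f^\pm$ supported in a block. It gives
$f_I^\pm\le\mu^+[f^\pm]+\eps/2$ outside an event of exponentially small
probability. The claim for $\mu^+$ follows because
\[
f_I^\pm-\mu^+[f^\pm]=\pm(f_I-\mu^+[f])+C_f(m_I-\theta)+O_f(1/|I|).
\]
The argument for $\mu^-$ is symmetric.
\end{proof}

\subsection{Weak boundary fields and free boundary conditions}

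\begin{lemma}\label{weak}
For $0<t\le1$ and $\eps>0$, we have $\mu_B^{tb}[M_I<\theta|I|-\eps|B|]\to0$ as
$|B|\to\infty$, uniformly in the interval $I\subset B$.
\end{lemma}

\begin{proof}
Let $L=|B|$. By the Lee--Yang theorem, $\varphi_x(z)=\mu_B^{zb}[\s_x]$ is
holomorphic on $\{\operatorname{Re}z>0\}$. Adding a field $\lambda$ at $x$ shows
that $\cosh\lambda+\varphi_x(z)\sinh\lambda\ne0$ for
$\operatorname{Re}\lambda>0$. So $\varphi_x$ omits the open left half-plane,
except possibly the point $-1$. By connectedness it omits $-1$ as well. Hence
$f_L(z)=\mu_B^{zb}[m_B]$ satisfies $|1+f_L|^{-1}\le1$.

Let $z\ge1$ be real. Then $f_L(z)\ge\theta_L\ge\theta$. Also $zb_x\to0$ as
$\dist(x,B^c)\to\infty$. Placing plus spins outside $[x-r,x+r]$ therefore gives
$\limsup_Lf_L(z)\le\mu^+_{[-r,r]}[\s_0]$ for every $r$. Thus $f_L\to\theta$ on
$[1,\infty)$. Vitali's theorem, applied to $(1+f_L)^{-1}$, gives
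$f_L(t)\to\theta$.

By Lemma~\ref{upper}(a), $\mu_B^{tb}[(M_{I'}-\theta|I'|)_+]=o(L)$ uniformly in
the interval $I'\subset B$. Apply this to $I$ and to the two components of
$B\setminus I$. Since $\mu_B^{tb}[M_B]=\theta L+o(L)$, we get
$\mu_B^{tb}[(\theta|I|-M_I)_+]=o(L)$.
\end{proof}

Such weak fields are produced by the spins themselves. We say that $a>p$ is a
\emph{$t$-record from $p$} if $M_{(u,a]}\ge t(a-u)$ for all $p\le u\le a$. Let
$t,\delta\in(0,1]$. If $a$ is such a record and $a-p\ge\delta L$, then
\begin{equation}\label{record}
\sum_{p<y\le a}J(x-y)\s_y\ \ge\ c\,t\sum_{p<y\le a}J(x-y)\ \ge\
c\,t\delta\sum_{y\le a}J(x-y),\qquad a<x\le a+L .
\end{equation}
For $x\ge a+2$ the first inequality is a summation by parts, as $J$ decreases on
$[2,\infty)$. For $x=a+1$ we have $\s_a=1$ and $M_{(u,a-1]}\ge0$ for $p\le u<a$,
so the left side is at least $J(1)$. For the second inequality put $d=x-a$. The
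middle sum is at least $c\min(d,\delta L)d^{\alpha-2}$, and the last sum is at
most $Cd^{\alpha-1}$.

\begin{lemma}\label{gap}
Fix $\delta,\eps\in(0,1)$. Let $|B|=L$ and $g\ge0$, and let $I_-,G,I_+$ be three
consecutive subintervals of $B$. Assume that they cover $B$, or that $\alpha=0$.
Then, uniformly in these data,
\[
\mu_B^g\big[M_{I_-}\ge\delta L,\ M_{I_+}\ge\delta L,\
M_G<\theta|G|-\eps L\big]\to0\qquad(L\to\infty).
\]
\end{lemma}

\begin{proof}
The event is empty unless $|G|\ge\eps L/2$. Write $I_-=(p,p']$, and let $a$ be
the first $u>p$ with $M_{(p,u]}\ge\frac\delta2(u-p+L)$. On the event we have
$a\le p'$. The site $a$ is a $\frac\delta2$-record from $p$, and
$a-p\ge\delta L/2$. Define $a'\in I_+$ by the mirror construction, and let
$B'=(a,a')\supset G$.

The event that $a$ and $a'$ take given values depends only on the spins outside
$B'$. Given these spins, the law in $B'$ is $\mu_{B'}^{g'}$. By \eqref{record},
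$g'\ge tb^{B'}-D/L$ with $t=c\delta^2$ and $D=C/\delta$. The term $D/L$ accounts
for the sites of $B$ beyond $I_\pm$. Such sites exist only if $\alpha=0$, and
they are at distance at least $\delta L/2$ from $B'$. By FKG, the conditional
probability of $\{M_G<\theta|G|-\eps L\}$ is at most
$e^{2D}\mu_{B'}^{tb}[M_G<\theta|G|-\eps L]$. This tends to $0$ by
Lemma~\ref{weak}.
\end{proof}

\begin{lemma}\label{q}
$q:=\inf_Lq_L>0$.
\end{lemma}

\begin{proof}
Let $F_L(h)=\mu^h_{[1,L]}[m_{[1,L]}]$ for a constant field $h\ge0$. This function
increases from $0$ to $1$, and is concave by GHS. Define $h_L$ by
$F_L(h_L)=\theta/2$, and put $a_L=Lh_L$. By GKS, $F_{5L}\ge F_L$, so
$a_{5L}\le5a_L$.

Consider $\mu^h_{[1,5L]}$ with $h=h_L/5$, and let $I_\pm$ be the first and last
fifths of $[1,5L]$. The mean of $M_{I_\pm}$ is at least
$LF_L(h)\ge\theta L/10$. Spin covariances are nonnegative, so the variance of
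$M_{I_\pm}$ is at most that of the total magnetization, namely
\[
5LF_{5L}'(h)\le5L/h=25L^2/a_L .
\]
Thus both $M_{I_\pm}$ exceed $\theta L/20$ with probability at least $1-C/a_L$.
Lemma~\ref{gap} now gives $F_{5L}(h)\ge\frac35\theta-C/a_L-o(1)$. Hence there are
$A$ and $L_0$ such that $L\ge L_0$ and $a_L\ge A$ imply $h_{5L}\le h_L/5$, that
is, $a_{5L}\le a_L$.

So $a_{5L}\le\max(a_L,5A)$ for $L\ge L_0$, and $a_L$ is bounded along
$L=5^jL_0$. By concavity, $\theta/2\le h_LF_L'(0)=a_Lq_L$. This bounds $q_L$ from
below along the sequence, and then for all $L$, since $L^2q_L$ is nondecreasing
by GKS.
\end{proof}

\subsection{Domain walls when $\alpha=0$}

\begin{lemma}\label{rigid}
If $\alpha=0$, then $\mu_B^0[(m_B^2-\theta^2)^2]\to0$ as $|B|\to\infty$.
\end{lemma}

\begin{proof}
Let $B=[1,L]$. The linearly interpolated paths $s\mapsto S_{sL}/L$ on $[0,1]$ are
$1$-Lipschitz, so their laws are tight. Let $X$ be a subsequential limit in law.
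Almost surely it has the following properties.

First, $X$ is $\theta$-Lipschitz, by Lemma~\ref{upper}(a).

Second, $X$ is constant on no interval. Indeed, cut a rational interval into $n$
equal parts. By Lemmata~\ref{expo}(b) and \ref{q}, with probability at least
$1-e^{-cn}$ the squared mean slope of $X$ on one of them is at least $q/2$. Now
let $n\to\infty$.

Third, let $s_1<s_2<s_3<s_4$ be rational. If $X(s_2)>X(s_1)$ and $X(s_4)>X(s_3)$,
then $X$ has slope $\theta$ on $[s_2,s_3]$, by Lemma~\ref{gap} and the first
property. The same holds for $-X$.

Let $U_\pm$ be the open interval, possibly empty, between the essential infimum
and supremum of $\{\pm X'>0\}$. By the third property $X'=\pm\theta$ on $U_\pm$,
and by definition $X'=0$ almost everywhere off $U_+\cup U_-$. By the second
property, $X$ is therefore either linear with slope $\pm\theta$, or has exactly
one corner $Z\in(0,1)$, where the slope changes sign.

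It remains to exclude the corner. Let $0<\delta<\eta$ and $z\in[\eta,1-\eta]$.
Apply Lemma~\ref{expo}(a) with $K_{xy}=\beta J(x-y)$ for
$x/L\in[z-\eta,z-\delta]$ and $y/L\in[z+\delta,z+\eta]$, and $K=0$ otherwise. In
the limit,
\[
\mathbb E\exp\Big(-\beta\int_{z-\eta}^{z-\delta}\!\int_{z+\delta}^{z+\eta}
\frac{X'(s)X'(s')}{(s'-s)^2}\,ds'ds\Big)\le1 ,
\]
since integration by parts shows that the double integral is a bounded continuous
functional of $X$. If $|Z-z|\le\delta$, the integral is at most
$-\theta^2\log(\eta/4\delta)$. Hence
$\mathbb P[|Z-z|\le\delta]\le(4\delta/\eta)^\kappa$. Sum over $O(1/\delta)$
values of $z$ and let $\delta\to0$. By \eqref{kappa}, there is almost surely no
corner in $[\eta,1-\eta]$. So $|X(1)|=\theta$ almost surely.
\end{proof}

\begin{lemma}\label{many}
Let $\alpha=0$ and $\eps,D>0$, and let $N$ be large. Let $0\le g\le b$, and let
$I_1,\dots,I_n\subset\La$ be disjoint intervals of length at least $(\log N)^2$.
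Then for $s\ge\eps n$,
\[
\mu_\La^g\big[\#\{i:|m_{I_i}|<\theta-3\eps\}\ge s\big]\le e^{-Ds}+N^{-D}.
\]
\end{lemma}

\begin{proof}
We use the random-cluster representation (A5). Under the free measure $\phi_I^0$
on an interval $I$, let $y_1\ge y_2\ge\dots$ be the cluster sizes divided by
$|I|$, and let $Y=\sum y_i^2$. Averaging over the signs of the clusters gives
\[
\mu_I^0[(m_I^2-\theta^2)^2]
=\phi^0_I\Big[(Y-\theta^2)^2+2\Big(Y^2-\sum y_i^4\Big)\Big]
\ge\phi_I^0\big[(Y-\theta^2)^2+2(Y-y_1^2)^2\big].
\]
By Lemma~\ref{rigid}, $y_1\to\theta$ in probability as $|I|\to\infty$.

In the representation of $\mu_\La^g$, call $I$ \emph{good} if the open edges
inside $I$ have a component with at least $(\theta-\eps)|I|$ sites. Given all
other edges, $I_i$ fails to be good with probability at most some $p_N\to0$. So
the probability that at least $s$ of the $I_i$ are not good is at most
$2^np_N^s\le e^{-Ds}$.

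Suppose that $I$ is good, and let $\mathcal C$ be the cluster with the largest
intersection with $I$. If $\mathcal C$ does not contain the ghost, reverse its
spins. If it does, reverse all the other clusters. This operation preserves the
law of the spins given the edges. If $|m_I|<\theta-3\eps$ beforehand, then
afterwards $|m_I|>2(\theta-\eps)-(\theta-3\eps)=\theta+\eps$. By
Lemma~\ref{upper}(a), the event that some good $I_i$ has
$|m_{I_i}|<\theta-3\eps$ is therefore negligible.
\end{proof}

For $0\le z\le N$ let $P_i=M_{(z-i,z]}$, $Q_i=M_{(z,z+i]}$ and
\[
E_{z,\ell}=\sum_{z-\ell<x\le z<y\le z+\ell}J(x-y)\s_x\s_y .
\]
We call $\s$ \emph{$\eps$-regular} if, for all $0\le z\le N$,
\begin{equation}\label{regular}
\sum_{i=1}^Ni^{-2}\big[(\theta i-|P_i|)_++(\theta i-|Q_i|)_+\big]\le\eps\log N .
\end{equation}

\begin{lemma}\label{wall}
Let $\alpha=0$ and $\eps>0$.

(a) Under $\mu_\La^g$, uniformly in $0\le g\le b$, the event that $\s$ is not
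$\eps$-regular is negligible.

(b) Let $\s$ be $\eps$-regular, $0\le z\le N$ and $1\le\ell\le N$. If $z$ is a
point of maximum or of minimum of $S$ on $[z-\ell,z+\ell]$, then
$E_{z,\ell}\le-\theta^2\log\ell+\eps\log N+C$.
\end{lemma}

\begin{proof}
(a) It suffices to treat one $z$ and the sums $P_i$. Take $\eta>0$ small. Let
$r_j=\lceil(1+\eta)^j\rceil$ and $I_j=(z-r_j,z-\eta r_j]$, for the
$n\asymp\eta^{-1}\log N$ indices with $(\log N)^3\le r_j\le N$. Residue classes
of $j$ split these intervals into $C_\eta$ families of disjoint intervals. In
each family at most one interval meets both $\La$ and $\La^c$, and those inside
$\La^c$ have $m_{I_j}=1$. By Lemma~\ref{many}, outside a negligible event,
$|m_{I_j}|\ge\theta-3\eta$ for all but $2\eta n$ indices. For these indices
$|P_i|\ge(\theta-C\eta)i$ when $r_j\le i<r_{j+1}$. Also
$\sum_{r_j\le i<r_{j+1}}1/i\le2\eta$ for every index. So the sum in
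\eqref{regular} is at most $C\eta\log N+C\log\log N$.

(b) By \eqref{abel},
$E_{z,\ell}=\sum_{i,j}W(i+j-1)P_{\min(i,\ell)}Q_{\min(j,\ell)}$. The terms with
$\max(i,j)>\ell$ or $\min(i,j)=1$ contribute $O(1)$. Hence, for every $\s$,
\begin{equation}\label{cut}
E_{z,\ell}=\sum_{i,j=2}^\ell W(i+j-1)P_iQ_j+O(1),\qquad
\sum_{i,j=2}^\ell W(i+j-1)\,ij=\log\ell+O(1).
\end{equation}
The second formula is the case $\s\equiv1$ of the first. At an extremum, for
$i,j\le\ell$,
\[
P_iQ_j=-|P_i||Q_j|\le-\theta^2ij+j(\theta i-|P_i|)_++i(\theta j-|Q_j|)_+ .
\]
Conclude by \eqref{regular}, since $\sum_jjW(i+j-1)=i^{-2}$ for $i\ge2$.
\end{proof}

\subsection{Polynomial rates}

We return to general $\alpha\in[0,1)$.

\begin{lemma}\label{sign}
There are $\gamma,t>0$ with the following property. For $0\le s\le1$, with
$\mu_\La^{sb}$-probability at least $1-CN^{-\gamma}$, there is a sign $\tau$ such
that $\tau m_I\ge t$ for all intervals $I\subset\La$ with $|I|\ge N^{1-\gamma}$.
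If $s>0$, this holds with $\tau=+1$ with probability at least $1-C_sN^{-c_s}$.
\end{lemma}

\begin{proof}
Tile $\La$ by blocks of length $\ell=\lfloor N^{1-2\gamma}\rfloor$, up to a
remainder. By Lemmata~\ref{expo}(b) and \ref{q}, outside a negligible event, the
average of $|m_B|$ over the blocks $B\subset I$ is at least $q/2$ for every $I$
as in the statement.

Let $\mathcal F$ be the event that two blocks satisfy $m_B\ge q/8$ and
$m_{B'}\le-q/8$. Off $\mathcal F$ there is a sign $\tau$ with
$\tau m_B\ge|m_B|-q/4$ for all blocks, and the conclusion holds with $t=q/8$. So
we need to bound the probability of $\mathcal F$.

If $\alpha>0$, use Lemma~\ref{expo}(a) with $K_{xy}=cN^{\alpha-2}$ on
$B\times B'$. It gives the bound $N^2\exp(-cN^{\alpha-4\gamma})$, and we take
$\gamma=\alpha/8$.

Let $\alpha=0$. On the smallest interval containing $B$ and $B'$, the walk $S$
has an extremum $z$ at distance at least $\ell'=\lfloor q\ell/8\rfloor$ from both
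ends. If $\s$ is $\gamma$-regular, Lemma~\ref{wall}(b) gives
$E_{z,\ell'}\le-(\theta^2-3\gamma)\log N+C$. Apply Lemma~\ref{expo}(a) and sum
over $z$. Thus $\mathcal F$ has probability at most
$CN^{1-\kappa+3\beta\gamma}$, which is at most $CN^{-\gamma}$ for small $\gamma$.

Finally let $s>0$ and $n=\lceil N^{1-\gamma}\rceil$. As $b_x\ge c/x$,
Lemma~\ref{expo}(a) applies with $K_x=cs/\max(x,n)$. If $\tau=-1$, then
$S_x\le-tx$ for $n\le x\le N$, and summation by parts gives
$\sum_xK_x\s_x\le-cs\log N$. This has probability at most $N^{-cs}$.
\end{proof}

\begin{lemma}\label{rates}
$\theta_N\le\theta+CN^{-c}$ and $q_N\ge\theta^2-CN^{-c}$.
\end{lemma}

\begin{proof}
Let $\mathcal B_L$ be the set of intervals $B$ with
$[-L,L]\subset B\subset[-2L,2L]$, and let $t$ be as in Lemma~\ref{sign}. Take
$B=(p,p']\in\mathcal B_{4L}$ and a field $g\ge0$ on $B$. Let $\mathcal R^+$ be
the event that $[-2L,-L)$ contains a $\frac t2$-record from $p$, and that the
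mirror event occurs on the right. Let $\mathcal R^-$ be the same event for $-\s$.

If the conclusion of Lemma~\ref{sign} holds in $B$ with sign $\tau$, and $L$ is
large, then $\mathcal R^\tau$ occurs and $\mathcal R^{-\tau}$ does not. For
instance, if $\tau=+1$, a maximizer of $M_{(p,u]}-tu/2$ over $p\le u<-L$ is a
record, and it must lie in $[-2L,-L)$.

On $\mathcal R^+$, let $B'\in\mathcal B_L$ be the interval strictly between the
two outermost such records. Condition on $B'$ and on the spins outside it. By
\eqref{record}, the law in $B'$ is $\mu_{B'}^{g'}$ with $g'\ge2s\,b^{B'}$, where
$s\in(0,\frac12)$ is a constant independent of $g$. With this $s$, define
\[
u_L=\mu^+_{[-2L,2L]}[\s_0],\qquad v_L=\min_{B\in\mathcal B_L}\mu_B^{sb}[\s_0]\le u_L .
\]
By GHS, $z\mapsto\mu_{B'}^{zb}[\s_0]$ is concave. As $2s\ge(1-s)s+s$, we get
\begin{equation}\label{ghs}
\mu_B^g[\s_0\mid\mathcal R^+]\ge(1-s)v_L+su_L\ge v_L .
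\end{equation}
Take $g=sb$. Then $\mathcal R^+$ has probability at least $1-CL^{-c}$, and so
\[
u_L-v_{4L}\le(1-s)(u_L-v_L)+CL^{-c}.
\]
Since $v_{4L}\le u_{4L}\le u_L$, the left side bounds both $u_{4L}-v_{4L}$ and
$u_L-u_{4L}$. Along $L=4^j$ we obtain first $u_L-v_L\le CL^{-c}$, and then
$u_L-u_{4L}\le CL^{-c}$. Since $u_L\downarrow\theta$, both $u_L$ and $v_L$ equal
$\theta+O(L^{-c})$ along this sequence.

Taking $L\asymp\sqrt N$ and using FKG gives
$\theta_N\le u_L+CL/N\le\theta+CN^{-c}$. Lemma~\ref{upper}(a), with
$n=\lfloor|I|^{1/2}\rfloor$ and $\delta=|I|^{-1/8}$, now yields, whenever
$|g|\le b$,
\begin{equation}\label{up}
\mu_\La^g\big[\,|m_I|>\theta+C|I|^{-c}\ \big|\ \s_{\La\setminus I}\big]\le2e^{-|I|^{1/4}/2}.
\end{equation}

Next take $g=0$, $L=4^j$, $B=[-6L,6L]$ and $I=[-2L,2L]$. For $x\in I$ we have
$B-x\in\mathcal B_{4L}$, so we may centre the events $\mathcal R^\pm$ at $x$.
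Outside an event of probability $CL^{-\gamma}$ we have
$\operatorname{sign}M_I=\one_{\mathcal R^+}-\one_{\mathcal R^-}$. By \eqref{ghs}
and symmetry, $\mu_B^0[\s_x\operatorname{sign}M_I]\ge\theta-CL^{-c}$. Averaging
over $x$ and using Jensen's inequality, $\mu_B^0[m_I^2]\ge\theta^2-CL^{-c}$.

Finally choose $L=4^j\in[N^{1-\gamma},4N^{1-\gamma})$, and tile $\La$ by
translates $I'$ of $I$, up to a remainder. By GKS, all but boundedly many tiles
satisfy $\mu_\La^0[m_{I'}^2]\ge\theta^2-CN^{-c}$. By \eqref{up} they satisfy
$\mu_\La^0[|m_{I'}|]\ge\theta-CN^{-c}$. By Lemma~\ref{sign}, all the $m_{I'}$
have the same sign with probability at least $1-CN^{-\gamma}$. Thus
$\mu^0_\La[|m_\La|]\ge\theta-CN^{-c}$, which gives the bound on $q_N$.
\end{proof}

\begin{lemma}\label{block}
(a) If $I_1,\dots,I_n\subset\La$ are disjoint intervals of length $\ell$, and
$0<\delta\le1$, then
\[
\mu_\La^+\Big[\frac1n\sum_i\big||m_{I_i}|-\theta\big|>C(\ell^{-c}+\delta)\Big]\le2e^{-cn\delta^2}.
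\]
(b) For some $c>0$, $\mu_\La^+[\|\s-\psi^\emptyset\|\le N^{1-c}]\to1$.
\end{lemma}

\begin{proof}
(a) For $|x|\le1$ we have
$\theta\big||x|-\theta\big|\le(\theta^2-x^2)+4(|x|-\theta)_+$. Bound the sum of
the first terms by Lemmata~\ref{expo}(b) and \ref{rates}. Bound the sum of the
second terms by \eqref{up} and the Azuma--Hoeffding inequality.

(b) By \eqref{up}, for some $c'>0$ and outside a negligible event,
$M_I\le\theta|I|+N^{1-c'}$ for all intervals $I\subset\La$. Since
$\mu_\La^+[M_\La]\ge\theta N$, Markov's inequality gives
$M_\La\ge\theta N-N^{1-c'/2}$ with probability tending to $1$. Subtracting the
upper bounds for the two components of $\La\setminus I$ gives the lower bound on
$M_I$.
\end{proof}

\section{Proof of Proposition \ref{pos}}

From now on $\mu=\mu_\La^+$. For $A\subset\La$, let $\s^A$ be $\s$ with the spins
in $A$ reversed. Then
\begin{equation}\label{flip}
\mu(\s^A)=\mu(\s)e^{-\beta E_A(\s)},\qquad
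E_A(\s)=\sum_{x\in A,\ y\in\Z\setminus A}J(x-y)\s_x\s_y .
\end{equation}
We use the same notation for real profiles, so that
\begin{equation}\label{macro}
E_A(\psi^\emptyset)=-E_A(\psi^A)=\theta^2\sum_{x\in A,\,y\notin A}J(x-y)
+\theta(1-\theta)\sum_{x\in A,\,y\notin\La}J(x-y).
\end{equation}
In this section $\alpha>0$. With
$V(s)=\int_{[0,1]^c}|s-s'|^{\alpha-2}ds'=(s^{\alpha-1}+(1-s)^{\alpha-1})/(1-\alpha)$,
the rate \eqref{rate} is the continuum version of \eqref{macro} for a centred
interval:
\begin{equation}\label{rate2}
\beta^{-1}\mathcal I(\rho)=\theta^2\frac{2\rho^\alpha}{\alpha(1-\alpha)}
+\theta(1-\theta)\int_{(1-\rho)/2}^{(1+\rho)/2}V .
\end{equation}

\medskip\noindent{\bf Lower bound.}
By Lemma~\ref{block}(b), $\|\s-\psi^\emptyset\|\le u:=N^{1-c}$ with probability
at least $\frac12$. For such $\s$, the integer $(M_\La-k)/2$ equals
$\theta\rho N+O(u)$. The walk $S$ has unit steps. So there is an interval $A$,
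with the same left end as $A_\rho$, such that $M_A=(M_\La-k)/2$ and
$|A\triangle A_\rho|\le Cu$. The configuration $\s^A$ has magnetization exactly
$k$. Applying \eqref{abel} at both ends of $A$,
\[
|E_A(\s)-E_A(\psi^\emptyset)|\le C\sum_{i,j\ge1}(i+j)^{\alpha-4}\,j\min(i,u)\le Cu^\alpha .
\]
Comparing the sums in \eqref{macro} with integrals gives
$\beta E_A(\psi^\emptyset)=\mathcal I(\rho)N^\alpha+O(u^\alpha)$. The map
$\s\mapsto\s^A$ is at most $N$-to-one, so \eqref{flip} yields
\begin{equation}\label{lowpos}
\mu[M_\La=k]\ge\exp\big(-\mathcal I(\rho)N^\alpha-CN^{\alpha-c}\big).
\end{equation}

\medskip\noindent{\bf Most large blocks are in a pure phase.}
Let $\ell_0\asymp N^{(1-\alpha)/4}$ and $\ell_1\asymp N^{1-\alpha/2}$ be powers
of $2$, and let $T=N^{\alpha+\alpha(1-\alpha)/4}$. For each power of two
$\ell\in[\ell_0,\ell_1]$, tile $(0,\ell_1\lfloor N/\ell_1\rfloor]$ by blocks of
length $\ell$. Let $Y_\ell$ and $Z_\ell$ be the averages over these blocks of
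$|m_B|$ and of $(|m_B|-\theta)_+$.

Apply Lemma~\ref{block}(a) with $\delta=\ell_0^{-1/2}$, and note that
$N/\ell_0^2\gg T$. Outside an event of probability $e^{-T}$, we get
$Y_{\ell_0}\ge\theta-N^{-c}$ and $Z_{\ell_0}\le N^{-c}$. By convexity,
$Z_{\ell_1}\le Z_{\ell_0}$.

Let $B,B'$ be the two halves of one of the $n\asymp N/\ell$ blocks of length
$2\ell$. Then
\[
\tfrac12(|m_B|+|m_{B'}|)-|m_{B\cup B'}|\le\sqrt{(m_Bm_{B'})_-}\,,
\]
where $x_-=\max(-x,0)$. For a subset of these $n$ pairs, apply
Lemma~\ref{expo}(a) with $K_{xy}=c\ell^{\alpha-2}$ on each $B\times B'$ of the
subset. Summing over the subsets,
\[
\mu\Big[\exp\Big(c\ell^\alpha\sum(m_Bm_{B'})_-\Big)\Big]\le2^n .
\]
By the Markov and Cauchy--Schwarz inequalities, outside an event of probability
$e^{-T}$,
\[
Y_\ell-Y_{2\ell}\le C\big(\ell^{-\alpha}+T\ell^{1-\alpha}/N\big)^{1/2}\le CN^{-c}.
\]
Sum this over $\ell$. The average of $||m_B|-\theta|$ over the blocks of length
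$\ell_1$ is $\theta-Y_{\ell_1}+2Z_{\ell_1}$, and so it is at most $N^{-c}$.

Let $A$ be the union of the blocks of length $\ell_1$ with $m_B<0$. We have shown
that, for some $\delta=N^{-c}\ge1/N$ and outside an event of probability
$Ne^{-T}$, the configuration belongs to
\[
\mathcal E_A=\big\{\|(\s-\psi^A)\one_A\|\le\delta N,\
\|(\s-\psi^A)\one_{A^c}\|\le\delta N\big\}.
\]
There are at most $\exp(CN^{\alpha/2})$ possible sets $A$.

\medskip\noindent{\bf Upper bound.}
Fix such a set $A$, and suppose that $\mathcal E_A$ meets $\{M_\La=k\}$. Then
$\rho':=|A|/N=\rho+O(\delta)$. Put $\eta=\delta^{1/2}$, and let $E_A^\eta$ be
$E_A$ with $J$ replaced by $J_\eta(n)=\max(|n|,\eta N)^{\alpha-2}$. For large $N$
we have $J_\eta(n)\le J(n)$ for all $n\neq0$.

The superlevel sets of $J_\eta$ are intervals. So for $\xi$ supported in $\La$,
\[
\Big|\sum_yJ_\eta(x-y)\xi_y\Big|\le\|\xi\|\max_{y\in\La}J_\eta(x-y).
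\]
Summing over $x$, we find that on $\mathcal E_A$
\begin{equation}\label{smooth}
|E_A^\eta(\s)-E_A^\eta(\psi^A)|\le C\delta\eta^{\alpha-2}N^\alpha=C\eta^\alpha N^\alpha .
\end{equation}

Let $U=\bigcup_{x\in A}[\frac{x-1}N,\frac xN]$, and let $U^*$ be the interval of
length $\rho'$ centred at $\frac12$. Put
$j_\eta(s)=\max(|s|,\eta)^{\alpha-2}$. Replacing sums by integrals in
\eqref{macro},
\[
-N^{-\alpha}E_A^\eta(\psi^A)=\theta^2\iint_{U\times U^c}j_\eta(s-s')
+\theta(1-\theta)\iint_{U\times[0,1]^c}j_\eta(s-s')+O(\eta^\alpha).
\]
By the Riesz inequality (A7), the first integral is at least its value for $U^*$,
which is $2\rho^\alpha/(\alpha(1-\alpha))+O(\eta^\alpha)$. The second integral is
$\int_UV+O(\eta^\alpha)$. The function $V$ is symmetric about $\frac12$ and
$V''\ge c$, while $\rho'\ge\rho_0/2$. Therefore
\[
\int_UV-\int_{U^*}V=\int_{U\triangle U^*}\Big|V-V\Big(\frac{1+\rho'}2\Big)\Big|
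\ge c\int_{U\triangle U^*}\dist(s,\partial U^*)\,ds\ge c\,|U\triangle U^*|^2 .
\]
By Lemma~\ref{expo}(a), $\mu[e^{-\beta E_A^\eta}]\le1$. With \eqref{rate2} and
\eqref{smooth} this gives
\begin{equation}\label{uppos}
\mu[\mathcal E_A]\le\exp\Big(-N^\alpha\big[\mathcal I(\rho)+c|U\triangle U^*|^2-C\eta^\alpha\big]\Big).
\end{equation}

Choose $\nu\in(0,\alpha/6)$ so small that $\eta^\alpha\le N^{-3\nu}$ and that the
error in \eqref{lowpos} is $O(N^{\alpha-3\nu})$. Sum \eqref{uppos} over $A$, and
recall that $T\gg N^\alpha$. Together with \eqref{lowpos}, this proves the first
claim. It also shows that the sets with $|U\triangle U^*|\ge N^{-\nu}/4$ have
total $\mu_{N,k}$-probability at most $\exp(-cN^{\alpha-2\nu})$. For the
remaining sets,
$\|\s-\psi^{A_\rho}\|\le C\delta N+N^{1-\nu}/2\le N^{1-\nu}$ on $\mathcal E_A$.
\qed

\section{Proof of Proposition \ref{zero}}

In this section $\alpha=0$.

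\medskip\noindent{\bf Lower bound.}
The position of the droplet contributes a factor $N$, which must now be kept.
Call $u\in[0,N]$ \emph{bad} if $\min_{v\ge u}S_v<S_u-K$. By FKG, this has
probability at most $\mu^+[\inf_{v\ge0}S_v<-K]$, which tends to $0$ as
$K\to\infty$ by the ergodic theorem. Fix $K$ large and $\eps>0$. By Markov's
inequality and Lemmata~\ref{block}(b) and \ref{upper}(a), the following three
conditions hold together with probability at least $\frac12$:
\begin{itemize}
\item there are at most $\theta\rho_0N/8$ bad times;
\item $\|\s-\psi^\emptyset\|\le N^{1-c}$;
\item $|m_I|\le\theta+\eps$ for all intervals $I\subset\La$ with $|I|\ge(\log N)^2$.
\end{itemize}

Take such a $\s$, and put $d=(M_\La-k)/2=\theta\rho N+o(N)$. Let $T_j$ be the
first time $u\ge0$ with $S_u=j$. Consider the integers $j$ such that
$|j/\theta-(1-\rho)N/2|\le\rho_0N/4$ and neither $T_j$ nor $T_{j+d}$ is bad.
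There are at least $cN$ of them. For each one, the interval $A=(T_j,T_{j+d}]$
contains the midpoint of $\La$ and is at distance at least $\rho_0N/5$ from
$\La^c$. The configuration $\s^A$ has magnetization $k$.

Up to $O(1)$, $E_A(\s)$ is the sum of $E_{z,\ell}$ over the two ends $z$ of $A$,
with $\ell=\lfloor\rho_0N/6\rfloor$. By \eqref{cut} and the third condition,
\[
E_A(\s)\le2(\theta+\eps)^2\log N+C\log\log N .
\]
The walk $S'$ of $\s^A$ satisfies
\[
j\le\max_{u\le N/2}S_u'\le j+K,\qquad j-d-K\le\min_{u\ge N/2}S_u'\le j-d .
\]
Given $j$ and $d$, we recover $A$ from $S'$: it runs from the first visit to $j$
to the next visit to $j-d$. So the map $(\s,j)\mapsto\s^A$ is at most
$(K+1)^2$-to-one. As $\eps$ is arbitrary, \eqref{flip} gives
\begin{equation}\label{lowzero}
\mu[M_\La=k]\ge N^{1-2\kappa-o(1)} .
\end{equation}
In particular, events negligible for $\mu$ are negligible for $\mu_{N,k}$.

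\medskip\noindent{\bf Counting walls.}
Let $\gamma\in(0,1)$, $\ell=\lfloor N^{1-\gamma}\rfloor$ and $p\in\{2,4\}$. A
\emph{chain of $p$ walls} is a sequence $0\le z_1<\dots<z_p\le N$, with gaps at
least $\ell$, such that:
\begin{itemize}
\item on $[z_i-\ell,z_i+\ell]$, the walk $S$ is maximal at $z_i$ for odd $i$, and
minimal at $z_i$ for even $i$;
\item $S_u>S_{z_p}$ for $z_p-\ell\le u<z_p$.
\end{itemize}

\begin{lemma}\label{chain}
For $N$ large, depending on $\gamma$, and $1\le n\le N$,
\[
\mu\big[M_\La=k,\ \text{there is a chain of $p$ walls with }z_1\le n\big]
\le n\,N^{p-2-p\kappa+C\gamma}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{wall}(a) we may assume that $\s$ is $\gamma$-regular. Let $A$ be
the union of the intervals $(z_i,z_{i+1}]$ with $i$ odd. The sums $E_{z_i,\ell}$
involve disjoint sets of pairs, all of which occur in $E_A$. Every other pair in
$E_A$ straddles some $z_i$ and has length at least $\ell$. These pairs contribute
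at most $C\sum_{r\ge\ell}\min(r,N)r^{-2}\le C\gamma\log N$. So \eqref{flip} and
Lemma~\ref{wall}(b) give
\[
\mu(\s)\le N^{-p\kappa+C\gamma}\mu(\s^A).
\]

Given $\s^A$, with walk $S'$, there are at most $CnN^{p-2}$ choices for
$z_1,\dots,z_{p-1}$. The equation $k=M_\La(\s^A)-2M_A(\s^A)$ then determines the
value $S'_{z_p}$. Moreover $S'_u<S'_{z_p}$ for $z_p-\ell\le u<z_p$. So two
candidates for $z_p$ are more than $\ell$ apart, and there are at most
$CN^\gamma$ of them. Summing over $\s^A$ proves the lemma.
\end{proof}

\noindent{\bf There is only one droplet.}
Let $D_1=-M_\De$ and
\[
D_2=\max\{S_{z_1}-S_{z_2}+S_{z_3}-S_{z_4}:\ 0\le z_1\le z_2\le z_3\le z_4\le N\}.
\]
Suppose that $D_2\ge D_1+\ell$, and take an optimal quadruple with $z_4$ as small
as possible. Each of $S_{z_1}-S_{z_2}$, $S_{z_3}-S_{z_2}$ and $S_{z_3}-S_{z_4}$
is at least $D_2-D_1$, so the gaps are at least $\ell$. Put $z_0=-\infty$ and
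$z_5=\infty$, and recall that $S$ increases outside $\La$. By optimality, each
$z_i$ is an extremum of $S$ on $[z_{i-1},z_{i+1}]$, of the required type. So the
quadruple is a chain of four walls. By Lemma~\ref{chain}, \eqref{lowzero} and
\eqref{kappa}, for a small fixed $\gamma$,
\[
\mu_{N,k}[D_2\ge D_1+\ell]\le N^{2-2\kappa+C\gamma}\le N^{1-\kappa}.
\]

Now suppose that $D_2<D_1+\ell$. Then $M_I<\ell$ for all intervals $I\subset\De$,
and $M_I>-\ell$ for all intervals $I\subset\La\setminus\De$. Tile $\La$ by blocks
of length $r=\lfloor N^{1-\gamma/2}\rfloor$, up to a remainder. Every block $B$
on which $\psi^\De$ is constant satisfies
\[
|M_B-\psi^\De(B)|\le r\big||m_B|-\theta\big|+2\ell .
\]
Apply Lemma~\ref{block}(a) with $\delta=N^{-\gamma/8}$. Outside a negligible
event we get $\|\s-\psi^\De\|\le N^{1-\nu}$, for some $\nu>0$. This proves the
second claim.

On this event $D_1\ge cN$. Hence, for any $\gamma$ and large $N$, every interval
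$(z_1,z_2]$ that minimizes $M_I$ gives a chain of two walls, once $z_2$ is taken
as small as possible. Lemma~\ref{chain} with $n=N$ and $\gamma$ arbitrarily small
gives $\mu[M_\La=k]\le N^{1-2\kappa+o(1)}$. With $n=N^{1-\nu'}$, it shows that
some minimizing interval starts before $n$ with $\mu_{N,k}$-probability $o(1)$.
The right end is treated by reflection. \qed

\section{Proof of Theorem \ref{main} (iv)}

We translate the droplet by moving a stretch of plus phase from its right to its
left. This preserves the magnetization. We cut at three sites around which the
spins agree, so that the short range part of the energy is preserved as well.

\medskip\noindent{\bf Typical configurations.}
Let $\nu\le\frac12$ be as in Proposition~\ref{zero}. Put
$n=\lceil N^{1-\nu/2}\rceil$, $\xi=\s-\psi^\De$ and $a(\s)=N^{-1}\min\De$. Fix a
large integer $K$. The \emph{pattern at $s$} is $(\s_{s-K+1},\dots,\s_{s+K})$,
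and $p_\zeta>0$ denotes the $\mu^+$-probability of the pattern $\zeta$. For a
small constant $\lambda>0$ let
\[
X(s)=\sum_{r\ge1}r^{-2+2\lambda}\big(|\xi((s-r,s])|+|\xi((s,s+r])|\big).
\]
We claim that the following hold with $\mu_{N,k}$-probability $1-o(1)$, with
deterministic error terms.
\begin{enumerate}
\item[(T1)] $\|\xi\|\le N^{1-\nu}$ and $\dist(\De,\La^c)\ge3n$.
\item[(T2)] For each $\zeta$, every interval $I\subset\La\setminus\De$ contains
$p_\zeta|I|+o(|I|+n)$ sites with pattern $\zeta$.
\item[(T3)] $\sum_{s\in I}X(s)\le C|I|$ for every interval $I$ with $|I|\ge n$.
\end{enumerate}
Property (T1) is Proposition~\ref{zero}. Property (T2) follows from (T1) and
Lemma~\ref{upper}(b), applied to the intervals of length at least $n/\log N$.

For (T3) it suffices to show that, for all $r\ge1$ and all intervals $I\subset\Z$
of length $n$,
\begin{equation}\label{avg}
\sum_{s\in I}|\xi((s,s+r])|\le Cnr^{1-c}.
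\end{equation}
Let first $r\le r_0=\lfloor N^{1/4}\rfloor$. If $\psi^\De=\pm\theta$ throughout
$B=(s,s+r]$, then
\[
|\xi(B)|\le2r\big||m_B|-\theta\big|\mp\xi(B).
\]
Apply Lemma~\ref{block}(a) with $\delta=r^{-1/2}$ to each residue class of $s$
modulo $r$, in each subinterval of $\La$ of length $2n$. As $n/r^2\ge N^{1/4}$,
outside a negligible event the first terms sum to at most $Cnr^{1-c}$. The sum of
$\xi(B)$ over an interval of values of $s$ is at most $r\|\xi\|$ in absolute
value. Blocks outside $\La$ contribute nothing, and blocks on which $\psi^\De$ is
not constant contribute $O(r^2)$. This proves \eqref{avg} for $r\le r_0$. For
$r_0<r\le N$, cut $(s,s+r]$ into pieces of length $r_0$ and a remainder. For
$r>N$, use (T1).

\medskip\noindent{\bf The exchange.}
Let $U$ and $U'$ be disjoint closed subintervals of $[0,1-\rho)$ of positive
length, with $U$ to the left of $U'$. Let $\s$ satisfy (T1)--(T3), $M_\La=k$ and
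$a(\s)\in U$. Define
\[
I_1=(n,2n],\qquad I_2=\{s:\ a(\s)+1-s/N\in U'\},\qquad I_3=(N-2n,N-n].
\]
Then $I_1,\De,I_2,I_3$ lie in $\La$ in this order, at mutual distances at least
$n$. A \emph{triple} is an element $(s_1,s_2,s_3)$ of $I_1\times I_2\times I_3$
whose three sites have the same pattern $\zeta$. We give it the \emph{weight}
$p_\zeta^{-2}$.

Given a triple, let $\s'$ be obtained from $\s$ by interchanging the adjacent
stretches $(s_1,s_2]$ and $(s_2,s_3]$. The same operation turns $\psi^\De$ into
$\psi^{\De'}$, where $\De'=\De+s_3-s_2$. By Remark~\ref{stable},
\begin{equation}\label{shift}
a(\s')=a(\s)+(s_3-s_2)/N+o(1),
\end{equation}
so $a(\s')$ is within $o(1)$ of $U'$. We claim that
\begin{equation}\label{energy}
\Big|H(\s')-H(\s)-\big[E_{\De'}(\psi^\emptyset)-E_\De(\psi^\emptyset)\big]\Big|
\le CK^{-2\lambda}\sum_{i=1}^3X(s_i)+o(1).
\end{equation}

The bracket equals $H(\psi^{\De'})-H(\psi^\De)$, with \eqref{H} extended to real
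profiles. The three cuts divide $\Z$ into four pieces. The interactions inside a
piece, and between the two outer pieces, do not change. Write the interaction of
any other two pieces, before or after the exchange, by \eqref{abel}. Here $d$ is
the number of sites between the pieces, and $P_i,Q_j$ are the partial sums of
their spins, counted from the facing ends. Subtract the same expression for the
profile, whose partial sums we denote by $\bar P_i,\bar Q_j$.

The terms with $d=0$ and $i,j\le K$ depend only on $\zeta$. There are three
adjacent pairs before the exchange and three after, so these terms cancel. Every
other term has $i+j+d>K$, and is at most
\[
C(i+j+d)^{-4}\big(j|P_i-\bar P_i|+i|Q_j-\bar Q_j|\big).
\]
Summing the first part over $j$ leaves
\[
C\max(i,K)^{-2}|P_i-\bar P_i|\le CK^{-2\lambda}i^{-2+2\lambda}|P_i-\bar P_i|.
\]
For $i$ up to the length of the piece, these terms are bounded by terms of
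$CK^{-2\lambda}X$ at the corresponding cut. Larger $i$ contribute
$O(\|\xi\|/N)=o(1)$, because the pieces have length at least $cN$. The second
part is symmetric, and \eqref{energy} follows.

The first sum in \eqref{macro} is invariant under translations of $A$. For the
second, comparison with $\int_a^{a+\rho}\big(\frac1s+\frac1{1-s}\big)ds$ gives
\[
\exp\Big(-\beta\theta(1-\theta)\sum_{x\in\De,\,y\notin\La}J(x-y)\Big)=w(a(\s))+o(1),
\]
and likewise for $\De'$. Call a triple \emph{good} if
$\sum_iX(s_i)\le K^\lambda$. For a good triple, \eqref{energy} yields
\begin{equation}\label{ratio}
\frac{\mu(\s')}{\mu(\s)}\ge\big(1-CK^{-\lambda}-o(1)\big)\frac{\min_{U'}w}{\max_Uw}.
\end{equation}

\medskip\noindent{\bf Double counting.}
By (T2), for each $i$ and each $s\in I_i$, the triples with $s_i=s$ have total
weight $(1+o(1))\prod_{j\ne i}|I_j|$. By (T3) and Markov's inequality, the good
triples of $\s$ therefore have total weight at least
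\[
(1-CK^{-\lambda}-o(1))\,n^2N|U'| .
\]

Conversely, fix a configuration $\s'$ obtained in this way. Each pair
$(\s,\text{triple})$ that produces it is determined by the three sites $s_1$,
$s_2'=s_1+s_3-s_2$ and $s_3$. These sites all have the pattern $\zeta$ in $\s'$.
By \eqref{shift}, $a(\s')-s_2'/N$ is within $o(1)$ of $U$. So $s_2'$ lies in an
interval of length $(|U|+o(1))N$ that depends only on $\s'$, and all but $o(N)$
sites of this interval are outside $\De'$. Also $\s'$ inherits (T2), with $\De'$
in place of $\De$, from any one of its preimages. Hence the pairs that produce
$\s'$ have total weight at most $(1+o(1))n^2N|U|$.

Let $\pi$ be a subsequential limit of the laws of $a(\s)$. It is carried by
$[0,1-\rho]$. Sum $\mu_{N,k}(\s')$ times the weight over all pairs
$(\s,\text{good triple})$, and use the two counts and \eqref{ratio}. Letting
$N\to\infty$ and then $K\to\infty$, we get
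\begin{equation}\label{final}
\frac{\pi(U^\circ)}{|U|\max_Uw}\le\frac{\pi(U')}{|U'|\min_{U'}w},
\end{equation}
where $U^\circ$ is the interior of $U$ relative to $[0,1]$. In particular, on
$[0,1-\rho)$ the measure $\pi$ has a locally bounded density, and no atom at $0$.

Both $w$ and, by Remark~\ref{stable}, $\pi$ are invariant under
$a\mapsto1-\rho-a$. So $\pi$ has no atom at $1-\rho$, and \eqref{final} also
holds for intervals of $(0,1-\rho)$ with $U'$ to the left of $U$. Shrinking $U$
and $U'$ to Lebesgue points shows that the density of $\pi$ is a constant
multiple of $w$. \qed

\section{Appendix: classical results}

Statements (A1)--(A5) hold for any finite system with nonnegative pair couplings.
See \cite{FV} for (A1) and (A2).

\smallskip\noindent{\bf (A1) GKS inequalities.} If $g\ge0$, the expectation of
any product of spins is nonnegative, and is nondecreasing in all couplings and
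fields.

\smallskip\noindent{\bf (A2) FKG inequality.} For every real $g$, increasing
functions are positively correlated under $\mu_B^g$, and $\mu_B^g$ is
stochastically increasing in $g$. As $B\uparrow\Z$, the measure $\mu_B^+$
decreases to $\mu^+$, which is translation invariant and ergodic.

\smallskip\noindent{\bf (A3) GHS inequality} \cite{GHS}. If $g\ge0$, then
$z\mapsto\mu_B^{zg}[\s_x]$ is concave on $[0,\infty)$.

\smallskip\noindent{\bf (A4) Lee--Yang theorem} \cite{LY}. The partition function
of $\mu_B^g$ does not vanish if $\operatorname{Re}g_x>0$ for all $x\in B$.

\smallskip\noindent{\bf (A5) Random-cluster representation} \cite{Gr}. Let
$g\ge0$ and add a ghost vertex to $B$. Take the random-cluster measure with
cluster weight $2$, with parameter $1-e^{-\beta J(x-y)}$ on the edge $\{x,y\}$
and $1-e^{-2g_x}$ on the edge from $x$ to the ghost. Give spin $+1$ to the
cluster of the ghost and independent fair signs to the other clusters. The spins
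then have law $\mu_B^g$. For $I\subset B$, given all other edges, the edges
inside $I$ stochastically dominate the free measure $\phi_I^0$.

\smallskip\noindent{\bf (A6) Discontinuity of the magnetization} \cite{ACCN}. If
$\alpha=0$ and $m_\beta>0$, then $\beta m_\beta^2\ge1$ in the normalization
\eqref{H}. Applying this at some $\beta'\in(\beta_c,\beta)$, and using
$m_\beta\ge m_{\beta'}$, gives \eqref{kappa}.

\smallskip\noindent{\bf (A7) Riesz rearrangement inequality}
\cite[Chapter 3]{LL}. Let $j\ge0$ be even, integrable, and nonincreasing on
$[0,\infty)$. Among sets $U\subset\mathbb R$ of given finite measure, intervals
maximize $\iint_{U\times U}j(s-s')$. Hence they minimize
$\iint_{U\times U^c}j(s-s')$.

\end{document}
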